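\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{intro-main}{Theorem \ref{main}(a)}
\newtheorem*{intro-compare}{Theorem \ref{compare}}
\newtheorem*{intro-limit}{Theorem \ref{limit}}
\newtheorem*{intro-general}{Theorem \ref{general}}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\tH}{\widetilde H}
\newcommand{\NN}{\mathbb N}

\begin{document}

\title[Depth of all symbolic powers of complementary edge ideals]{Depth and Serre depth of all symbolic powers of complementary edge ideals}
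\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_c(G)$ be the complementary edge ideal of a graph $G$. We determine $\depth S/I_c(G)^{(k)}$ for every $k\geq2$, in terms of the cover ideals attached to the common neighborhoods of cliques with at most three vertices. We also determine the supports of the duals of all local cohomology modules of $S/I_c(G)^{(k)}$, and hence the Serre depth for every $(S_r)$. For arbitrary graphs, Ficarra, Moradi and Muta had treated the depth for $k\leq4$ and the Serre depth for $r=2$. We prove that $\depth S/I_c(G)^{(t)}\geq\depth S/I_c(G)^{(k)}$ for all $k\geq t+2$, in place of their range $k\geq2t-1$, and that the new range is optimal. We compute the limit depth and give a sharp linear bound for the exponent at which it is reached. Finally, we show that their comparison theorem for arbitrary squarefree monomial ideals is sharp in every big height at least three.
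\end{abstract}

\maketitle

\section{Introduction}

The depth of the symbolic powers of a squarefree monomial ideal in $S=K[x_1,\ldots,x_n]$ is eventually constant \cite{HKTT}, but it may rise and fall before it settles \cite{NT}. For cover ideals of graphs it never rises \cite[Theorem 3.2]{HKTT}, and much is known about its values; see \cite{BHHT,HTV}. Here we describe the whole function for a class of ideals on which it does oscillate.

The \emph{complementary edge ideal} of a simple graph $G$ on $[n]$, introduced in \cite{FM} and \cite{HQM}, is
\[
I_c(G)=\left(\frac{x_1\cdots x_n}{x_ix_j}:\{i,j\}\in E(G)\right).
\]
The depth of its ordinary powers was determined by Wang and Lu \cite{WL}. The regularity of its symbolic powers was determined by Hien and Kumar \cite{HK} and by Ficarra, Moradi and Muta \cite{FMM}. The depth of the symbolic powers has been understood only in part. Cycles and complete multipartite graphs are studied in \cite{FMM2}. For arbitrary graphs, the paper \cite{FMM} gives the depth for $k=2,3,4$, the Serre depth for $(S_2)$, bounds for the limit depth, and the inequality $\depth S/I_c(G)^{(t)}\geq\depth S/I_c(G)^{(k)}$ for $k\geq2t-1$. We extend these results to all exponents and all Serre conditions, and we find the optimal range for the inequality.

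For $Q\subseteq[n]$, let $N(Q)$ be the set of vertices adjacent to every vertex of $Q$, so that $N(\emptyset)=[n]$. Write $N(v)=N(\{v\})$ and $N[v]=N(v)\cup\{v\}$, and call $v$ \emph{universal} if $N[v]=[n]$. For $W\subseteq[n]$, let $J_W$ be the cover ideal of the complement of the induced subgraph $G_W$. Set
\[
\lambda_m(W)=\pd J_W^{(m)},\qquad m_s(k)=k-2\left\lceil\frac{k+s}{3}\right\rceil,
\]
where $\lambda_m(W)=0$ if $m\leq0$ or $W$ is a clique. A \emph{frame} of $G$ is a triple $(Q,\rho,s)$ of one of the following types.

\smallskip
\begin{center}
\begin{tabular}{c|l|c|c}
type & \multicolumn{1}{c|}{$Q$} & $\rho$ & $s$\\ \hline
(F0) & the empty set & 0 & 0\\
(F1) & a vertex which is not universal & 1 & 1\\
(F2) & an edge & 1 & 1\\
(F3) & a triangle & 2 & 2\\
(F4) & an edge $\{v,w\}$ with $N[v]\nsubseteq N[w]$ and $N[w]\nsubseteq N[v]$ & 2 & 2\\
(F5) & an edge $\{v,w\}$ with $N[v]\nsubseteq N[w]$ and $v$ not universal & 2 & 3
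\end{tabular}
\end{center}
\smallskip

\noindent For $k\geq2$ we define
\[
\mu_k(G)=\max\bigl\{\rho+\lambda_{m_s(k)}(N(Q)):(Q,\rho,s)\text{ is a frame of }G\bigr\},
\]
where type (F5) is omitted if $k=2$. In the next three statements, $G$ has $n\geq3$ vertices, none of them isolated. Section \ref{sec2} explains why this is no loss of generality.

\begin{intro-main}
For every $k\geq2$, we have $\depth S/I_c(G)^{(k)}=n-1-\mu_k(G)$.
\end{intro-main}

For $k=3$ and $k=4$ this recovers \cite[Theorems 4.15 and 4.17]{FMM}. The term $\reg I(G^c)$ in the first of these is $\lambda_1([n])+1$. In general, $\lambda_m(W)+1$ is the largest regularity of the edge ideal of an $m$-admissible subgraph of $(G_W)^c$, by a theorem of Dung, Hang and Vu (see \cite[Section 2]{HTV}). If $G^c$ is a forest, it is computed by matchings \cite[Theorem 1.3]{HTV}. The cover ideals cannot be removed from the formula: by Corollary \ref{universal}, the depth of any symbolic power of any cover ideal can be read off from the depth of a symbolic power of a complementary edge ideal.

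Theorem \ref{main}(b) describes the support of the $K$-dual $K^j_M$ of $H^j_{\mathfrak m}(M)$ for $M=S/I_c(G)^{(k)}$. The function $m_s$ moves by the steps $+1,+1,-1$ in cyclic order, and this leads to the following comparison.

\begin{intro-compare}
If $t\geq1$ and $k\geq t+2$, then
\[
\Supp K^j_{S/I_c(G)^{(t)}}\subseteq\Supp K^j_{S/I_c(G)^{(k)}}\quad\text{for all }j.
\]
In particular, the depth and the Serre depths at $t$ are at least those at $k$. The same holds for $k=t+1$ if $t\in\{1,2,4\}$. For every other $t$, there is a graph whose symbolic depth function increases from $t$ to $t+1$.
\end{intro-compare}

Let $\nu(W)$ be the ordered matching number of $(G_W)^c$, and set
\[
\ell(G)=\max\bigl(\{\nu([n])\}\cup\{2+\nu(N(T)):T\text{ is a triangle of }G\}\bigr).
\]

\begin{intro-limit}
For all $k\geq3n-6$, we have $\depth S/I_c(G)^{(k)}=n-1-\ell(G)$. The bound $3n-6$ is sharp for every odd $n\geq5$.
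\end{intro-limit}

For complete multipartite graphs, this limit was computed in \cite{FMM2}. In Theorem \ref{serre} we determine the Serre depth for every $(S_r)$. It depends only on $n$ and the induced subgraphs with at most $2r+1$ vertices, and it is constant for $k\geq6r-3$. The case $r=2$ is \cite[Theorem 5.6 and Corollary 5.7]{FMM}.

The range $k\geq2t-1$ in \cite{FMM} comes from a theorem on arbitrary squarefree monomial ideals of big height $p$, which holds for $k\geq(p-1)(t-1)+1$ \cite[Theorem 4.8 and Corollary 4.9]{FMM}. We show that this general bound cannot be lowered. Thus Theorem \ref{compare} is not a consequence of the big height being at most three.

\begin{intro-general}
For every $p\geq3$, there are infinitely many $t$ for which some unmixed squarefree monomial ideal $I$ of height $p$ satisfies
\[
\depth S/I^{(t)}<\depth S/I^{((p-1)(t-1))}.
\]
\end{intro-general}

Two of our tools come from \cite{FMM}. One is the description of local cohomology by independence complexes of weighted hypergraphs \cite[Lemma 3.1]{FMM}. The other is the deletion of vertices of small weight, used there for $k=3,4$ \cite[Lemmas 4.14 and 4.16]{FMM}. In those cases the relevant links have no homology in positive degrees, but for larger $k$ they can. The new step is to follow a homology class through two successive links and to record in which larger complexes it vanishes.

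\section{Preliminaries}\label{sec2}

Throughout, $K$ is a field and all homology has coefficients in $K$. For $C\subseteq[n]$ we put $P_C=(x_i:i\in C)$. Given $a\in\NN^U$ and $C\subseteq U$, we call $a(C)=\sum_{i\in C}a_i$ the \emph{weight} of $C$.

\subsection{Links and deletions}
For a simplicial complex $\Gamma$, we write $\Gamma_W$ for its restriction to $W$ and $\Gamma-v$ for the deletion of a vertex $v$. Recall that $\tH_{-1}(\{\emptyset\})=K$. The Mayer--Vietoris sequence of $\Gamma-v$ and the star of $v$ is
\begin{equation}\label{MV}
\tH_i(\link_\Gamma v)\to\tH_i(\Gamma-v)\to\tH_i(\Gamma)\xrightarrow{\partial_v}\tH_{i-1}(\link_\Gamma v)\to\tH_{i-1}(\Gamma-v).
\end{equation}
The map $\partial_v$ sends the class of a cycle $v*z'+z''$, where $z'$ and $z''$ avoid $v$, to the class of $z'$. Hence it commutes with inclusions of complexes. We say that a homology class \emph{vanishes in} a larger complex if its image there is zero.

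\subsection{Local cohomology and Serre depth}
Let $M$ be a finitely generated graded $S$-module. By local duality, $K^j_M$ is isomorphic to $\Ext^{n-j}_S(M,S)$ up to a shift. The Serre depth for $(S_r)$ is
\[
S_r\text{-}\depth M=\min\{j:\dim K^j_M\geq j-r+1\},
\]
where $\dim0=-\infty$; see \cite{FMM,MT}. If $M$ is $\mathbb Z^n$-graded, then $\Supp K^j_M$ is determined by the primes $P_V$ that it contains. The next lemma is a form of \cite[Lemma 3.1]{FMM}.

\begin{lemma}\label{ext}
Let $\mathcal C$ be a family of subsets of $[n]$, each with at least two elements, and let $\mathfrak a=\bigcap_{C\in\mathcal C}P_C^k$ with $k\geq1$. For $U\subseteq[n]$ and $a\in\NN^U$, let $\Gamma(U,a)$ be the complex of subsets of $U$ containing no $C\in\mathcal C$ with $a(C)<k$. Let $i\geq2$ and $V\subseteq[n]$. Then $P_V\in\Supp\Ext^i_S(S/\mathfrak a,S)$ if and only if $\tH_{i-2}(\Gamma(U,a))\neq0$ for some $U\subseteq V$ and $a\in\NN^U$.
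\end{lemma}

\begin{proof}
Inverting the variables outside $V$ discards the sets $C\nsubseteq V$. So we may assume that $V=[n]$, and we must decide whether $H^{n-i}_{\mathfrak m}(S/\mathfrak a)\neq0$. Let $c\in\mathbb Z^n$, $U=\{j:c_j\geq0\}$ and $a=c|_U$. Takayama's formula \cite[Theorem 1]{T} gives
\[
\dim_KH^{n-i}_{\mathfrak m}(S/\mathfrak a)_c=\dim_K\tH_{|U|-i-1}(\Delta_c).
\]
Here $\Delta_c$ consists of the sets $F\subseteq U$ such that ${\bf x}^c$ lies outside $\mathfrak a$ after the variables indexed by $F\cup([n]\setminus U)$ are inverted. This means that $U\setminus F$ contains some $C\in\mathcal C$ with $a(C)<k$. Thus $\Delta_c$ is the Alexander dual of $\Gamma(U,a)$. By Alexander duality \cite{BT}, the dimension above equals $\dim_K\tH_{i-2}(\Gamma(U,a))$. For $U=\emptyset$ both are zero.
\end{proof}

\subsection{Complementary edge ideals and cover ideals}
Let $A$ be the set of isolated vertices of a graph $G$ with at least one edge. Then $I_c(G)^{(k)}=(\prod_{i\in A}x_i)^kI_c(G-A)^{(k)}$. If $G-A$ is a single edge, this ideal is principal. Otherwise it has the same projective dimension as $I_c(G-A)^{(k)}$. We therefore consider $I_c(G)$ only for graphs without isolated vertices and with $n\geq3$. For such a graph, the minimal primes of $I_c(G)$ are the ideals $P_C$, where $C$ is a non-edge or a triangle; see \cite[Theorem 2.1]{FM} or \cite[Theorem 1.1]{HQM}.

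For an arbitrary graph $G$, a set $U\subseteq[n]$, a vector $a\in\NN^U$ and an integer $k$, we define two complexes on $U$:
\begin{align*}
X_k(U,a)&=\{F\subseteq U:F\text{ contains no non-edge of $G$ of weight}<k\},\\
D_k(U,a)&=\{F\in X_k(U,a):F\text{ contains no $3$-element set of weight}<k\}.
\end{align*}
A $3$-element set of weight less than $k$ is either a triangle or contains a non-edge of weight less than $k$. So $D_k(U,a)$ is the complex $\Gamma(U,a)$ for $I_c(G)^{(k)}$, while $X_k(U,a)$ is the one for $J_{[n]}^{(k)}$. The complex $X_k(U,a)$ is flag, so the link of each vertex is a restriction of it.

An \emph{ordered matching} of $(G_W)^c$, as introduced in \cite{CV} but listed in reverse order, is a sequence of disjoint non-edges $\{u_1,v_1\},\ldots,\{u_q,v_q\}$ of $G_W$ such that $u_j,v_j\in N(u_i)$ whenever $i<j$. The largest possible $q$ is $\nu(W)$.

\begin{lemma}\label{cover}
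Let $W\subseteq[n]$, $m\in\mathbb Z$ and $e\geq0$.
\begin{enumerate}
\item[\textup{(a)}] We have $\lambda_m(W)\geq e$ if and only if $\tH_{e-1}(X_m(W',b))\neq0$ for some $W'\subseteq W$ and $b\in\NN^{W'}$.
\item[\textup{(b)}] Every such $W'$ satisfies $|W'|\geq2e$. If equality holds, then the minimal non-faces of $X_m(W',b)$ form a perfect matching of $W'$.
\item[\textup{(c)}] We have $\lambda_m(W)\leq\lambda_{m+1}(W)\leq\nu(W)$, and $\lambda_m(W)=\nu(W)$ for $m\geq2\nu(W)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{ext}, $\lambda_m(W)$ is the largest $e$ for which a pair $(W',b)$ as in (a) exists. Suppose that $e\geq1$, and shrink $W'$ to a minimal set with $\tH_{e-1}\neq0$. By \eqref{MV}, the link of every vertex has $\tH_{e-2}\neq0$. Since links are restrictions, (a) follows by descending induction.

By induction on $e$, each of these links has at least $2e-2$ vertices. The complex is not a cone, so each vertex also lies in a two-element non-face. Hence $|W'|\geq2e$, and in the case of equality each vertex lies in exactly one such non-face. This proves (b).

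Statement (c) is \cite[Theorems 3.2 and 3.4]{HKTT}, combined with the Auslander--Buchsbaum formula.
\end{proof}

\section{Depth of symbolic powers of $I_c(G)$}\label{sec3}

In the next three results $G$ is an arbitrary graph. Given $X=X_k(U,a)$ and $v\in U$, we denote by $R(v)$ the set of all $x\in U\setminus\{v\}$ with $\{v,x\}\in X$. We will often use that if $x\in R(v)$ and $a_v+a_x<k$, then $x\in N(v)$.

\begin{lemma}\label{vanish}
Let $X=X_k(U,a)$, and let $\alpha$ be an integer. Let $Q\subseteq U$ consist of vertices of weight less than $\alpha$, and let $B\subseteq\bigcap_{v\in Q}R(v)$ consist of vertices of weight at least $\alpha$. Suppose that $0\neq\eta\in\tH_{e-1}(X_B)$, where $e\geq0$.
\begin{enumerate}
\item[\textup{(a)}] We have $\lambda_{k-2\alpha}(N(Q))\geq e$.
\item[\textup{(b)}] Let $A\subseteq N(Q)\cap U$ consist of vertices of weight less than $\alpha$. If $\eta$ vanishes in $X_{A\cup B}$, then $\lambda_{k-2\alpha}(N(Q\cup\{u\}))\geq e$ for some $u\in A$.
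\end{enumerate}
\end{lemma}

\begin{proof}
If $e=0$, then (a) is trivial, and in (b) the set $A$ is nonempty and any $u\in A$ will do. Let $e\geq1$. Then $X_B$ is not a cone and $B\neq\emptyset$, so every $x\in B$ lies in a two-element non-face of $X_B$. Hence
\[
\alpha\leq a_x\leq k-1-\alpha\qquad\text{for all }x\in B.
\]
In particular, $a_v+a_x<k$ for $v\in Q$ and $x\in B$, so $B\subseteq N(Q)$.

Define $b_x=a_x-\alpha$ for $x\in B$ and $b_u=0$ for $u\in A$, where we take $A=\emptyset$ in (a). Every pair in $A\cup B$ which meets $A$ has $a$-weight less than $k$ and $b$-weight less than $k-2\alpha$. Therefore
\[
X_{A\cup B}=X_{k-2\alpha}(A\cup B,b),
\]
and (a) follows from Lemma \ref{cover}(a).

For (b), add the vertices of $A$ to $B$ one at a time. At some step the map $\tH_{e-1}(X_C)\to\tH_{e-1}(X_{C\cup\{u\}})$ is not injective. By \eqref{MV}, the link of $u$ in $X_{C\cup\{u\}}$ has $\tH_{e-1}\neq0$. This link is $X_{C\cap N(u)}$, and $C\cap N(u)\subseteq N(Q\cup\{u\})$. We conclude by Lemma \ref{cover}(a).
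\end{proof}

We first show that all homology of $D_k(U,a)$ in positive degrees is accounted for by frames.

\begin{prop}\label{upper}
Let $k,d\geq2$. If $\tH_{d-1}(D_k(U,a))\neq0$, then $\mu_k(G)\geq d$.
\end{prop}

\begin{proof}
We may assume that $U$ is minimal with this property. Set $D=D_k(U,a)$ and $X=X_k(U,a)$, and let $v\in U$ have the smallest weight. Note that $3\alpha\geq k+s$ implies $k-2\alpha\leq m_s(k)$, so that $\lambda_{k-2\alpha}\leq\lambda_{m_s(k)}$ by Lemma \ref{cover}(c).

If $3a_v\geq k$, then $D=X=X_{k-2a_v}(U,b)$ with $b_x=a_x-a_v$. So the frame (F0) gives $\mu_k(G)\geq d$. Assume from now on that $3a_v<k$, and let $L=\link_Dv$. By the minimality of $U$ and \eqref{MV}, there is a class
\[
0\neq\zeta\in\tH_{d-2}(L)
\]
which vanishes in $D-v$, and hence in $X-v$.

Since $a_v$ is the smallest weight, a set $F\subseteq R(v)$ is a face of $L$ if and only if $F\in X$ and $a_v+a_x+a_y\geq k$ for all distinct $x,y\in F$. Put
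\[
B_0=\{x\in R(v):a_v+2a_x\geq k\}.
\]
Then $L_{B_0}=X_{B_0}$, and no two vertices of $R(v)\setminus B_0$ are joined in $L$. Thus a cycle representing $\zeta$ has the form $z_0+\sum_{w\in R(v)\setminus B_0}w*z_w$, with $z_0$ and all $z_w$ supported on $B_0$. If each $z_w$ is a boundary in $\link_Lw$, then this cycle is homologous to a cycle of $L_{B_0}$. So one of the following two cases occurs.

\smallskip
{\bf Case 1.} The class $\zeta$ is the image of some $\eta\in\tH_{d-2}(X_{B_0})$. Let $\alpha=\lceil(k-a_v)/2\rceil$. Then $\alpha>a_v$, and hence $3\alpha\geq2\alpha+a_v+1\geq k+1$. Lemma \ref{vanish}(a) gives $\lambda_{m_1(k)}(N(v))\geq d-1$. If $v$ is not universal, we are done by (F1).

If $v$ is universal, put $A=R(v)\setminus B_0$. Then $A\subseteq N(v)$, and $\eta$ vanishes in $X-v=X_{A\cup B_0}$. By Lemma \ref{vanish}(b), there is an edge $\{v,u\}$ with $\lambda_{m_1(k)}(N(\{v,u\}))\geq d-1$. We are done by (F2).

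\smallskip
{\bf Case 2.} There is $w\in R(v)\setminus B_0$ with $\eta=\partial_w\zeta\neq0$ in $\tH_{d-3}(\link_Lw)$. Since $a_v+2a_w<k$, the set $Q=\{v,w\}$ is an edge of $G$, and $\alpha=k-a_v-a_w$ satisfies $\alpha>a_w\geq a_v$. Hence $3\alpha\geq k+2$, and $3\alpha\geq k+3$ if $a_v<a_w$. The description of $L$ shows that
\[
\link_Lw=X_B,\qquad\text{where }B=\{x\in R(v)\cap R(w):a_x\geq\alpha\}.
\]
By Lemma \ref{vanish}(a),
\begin{equation}\label{tail}
\lambda_{k-2\alpha}(N(Q))\geq d-2.
\end{equation}

Put $R'=R(v)\setminus\{w\}$ and $R''=R(w)\setminus\{v\}$. We claim that $\eta$ vanishes both in $X_{R'}$ and in $X_{R''}$. Indeed, by \eqref{MV} it vanishes in $L-w\subseteq X_{R'}$. Moreover, $\zeta$ vanishes in $X-v$ and $\partial_w$ commutes with the inclusion $L\subseteq X-v$. So $\eta$ vanishes in $\link_{X-v}w=X_{R''}$.

Suppose first that one of $R'$ and $R''$ contains the other. Then $\eta$ vanishes in $X_{R'\cap R''}$. We have $R'\cap R''=A\cup B$, where $A$ consists of the vertices of $R'\cap R''$ of weight less than $\alpha$. Each $u\in A$ satisfies $a_u+a_v+a_w<k$, so $A\subseteq N(Q)$. Lemma \ref{vanish}(b) gives a triangle $T$ with $\lambda_{m_2(k)}(N(T))\geq d-2$. We are done by (F3).

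Otherwise, choose $y\in R''\setminus R'$ and $z\in R'\setminus R''$. Then $y\notin N[v]$ and $a_v+a_y<k$, while $z\notin N[w]$ and $a_w+a_z<k$. As $a_v\leq a_w$, we get $a_v+a_z<k$, and so $z\in N(v)$. If $a_v=a_w$, then in the same way $y\in N(w)$, and $Q$ gives a frame of type (F4). If $a_v<a_w$, then $k>a_v+2a_w\geq2$, and $Q$ gives a frame of type (F5). In either case \eqref{tail} yields $\mu_k(G)\geq d$.
\end{proof}

Conversely, every frame produces homology.

\begin{prop}\label{lower}
Let $k\geq2$ and $2\leq d\leq\mu_k(G)$. Then $\tH_{d-1}(D_k(U,a))\neq0$ for some $U\subseteq[n]$ and $a\in\NN^U$.
\end{prop}

\begin{proof}
Choose a frame $(Q,\rho,s)$ attaining $\mu_k(G)$. Put $e=d-\rho\geq0$ and $\alpha=\lceil(k+s)/3\rceil$. By Lemma \ref{cover}(a), there are $W\subseteq N(Q)$ and $b\in\NN^W$ such that $Y=X_{k-2\alpha}(W,b)$ has $\tH_{e-1}(Y)\neq0$. Take $W$ minimal, and set $a_x=b_x+\alpha$ for $x\in W$. Since $3\alpha\geq k$, we have $D_k(W,a)=Y$.

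If $e=0$, then $W=\emptyset$ and $\rho=2$. If $e\geq1$, then $Y$ has a two-element non-face, so $2\alpha\leq2\min_{x\in W}a_x<k$. For (F0) we take $U=W$. For the other types we extend $a$ to a larger set $U$ and write $D=D_k(U,a)$. Pairs with one vertex in $Q$ and one in $W$ are edges of $G$, so they are always faces.

\smallskip
{\bf Type (F1).} Let $Q=\{v\}$ and choose $y\notin N[v]$. Put $U=W\cup\{v,y\}$, $a_v=\alpha-1$ and $a_y=k-\alpha$. A set containing $y$ and a vertex of $W$ has weight at least $k$. So does a set containing $v$ and two vertices of $W$, because $3\alpha-1\geq k$. Thus $\{v,y\}$ is the only minimal non-face not contained in $W$. Hence $D$ is the suspension of $Y$, and $\tH_e(D)\neq0$.

\smallskip
{\bf Type (F2).} Let $Q=\{v,w\}$, $U=W\cup Q$ and $\beta=\min_{x\in W}a_x$. Choose $a_v,a_w\in\NN$ with sum $k-1-\beta$ and with $|a_v-a_w|\leq1$. Since $3\beta\geq k+1$, we have $k-1-\beta\geq2(k-2\beta)$, and so $a_v,a_w\geq k-2\beta$. Hence the minimal non-faces not contained in $W$ are the sets $\{v,w,x\}$ with $a_x=\beta$.

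Put $W'=\{x\in W:a_x>\beta\}\subsetneq W$ and $Z=Y\cup(w*Y_{W'})$. Then $D$ is the union of the cones $w*Y$ and $v*Z$, which meet in $Z$. So $\tH_e(D)\cong\tH_{e-1}(Z)$. By the minimality of $W$ we have $\tH_{e-1}(Y_{W'})=0$, and \eqref{MV} shows that $\tH_{e-1}(Y)$ embeds in $\tH_{e-1}(Z)$. Thus $\tH_e(D)\neq0$.

\smallskip
{\bf Type (F3).} Let $U=W\cup Q$. Give the vertices of $Q$ weights which sum to $k-1$ and differ by at most one. Each of them is at most $\lceil(k-1)/3\rceil=\alpha-1$, so any two have sum at least $k-\alpha$. It follows that every $3$-element set meeting $W$ has weight at least $k$. Hence $D$ is the join of $Y$ with the boundary of the triangle $Q$, and $\tH_{e+1}(D)\neq0$.

\smallskip
{\bf Types (F4) and (F5).} Choose $z\in N(v)\setminus N[w]$ and $y\notin N[v]$, with $y\in N(w)$ for type (F4). If $W=\emptyset$, replace $\alpha$ by $s-1$. Put $U=W\cup\{v,w,y,z\}$ and
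\[
a_v=\alpha+1-s,\qquad a_w=\alpha-1,\qquad a_y=k-1-a_v,\qquad a_z=k-1-a_w.
\]
These weights are nonnegative, and $\{v,y\}$ and $\{w,z\}$ are non-faces.

The pairs $\{v,w\}$ and $\{v,z\}$ are edges of $G$. The pair $\{w,y\}$ is an edge for type (F4), and it has weight $k$ for type (F5). The pair $\{y,z\}$ has weight $2k-2\alpha+s-2$. This is at least $k$, because $2\alpha<k$ if $W\neq\emptyset$, and because $k\geq s$ if $W=\emptyset$.

Every set which meets both $W$ and $\{y,z\}$ has weight at least $k$. Every $3$-element subset of $W\cup Q$ meets $W$ and has weight at least $3\alpha-s\geq k$. Finally, every $3$-element subset of $\{v,w,y,z\}$ contains $\{v,y\}$ or $\{w,z\}$. Hence $D$ is the double suspension of $Y$, and $\tH_{e+1}(D)\neq0$.

\smallskip
In each case the nonzero homology lies in degree $e+\rho-1=d-1$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
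Let $G$ be a graph on $[n]$ without isolated vertices, where $n\geq3$. Let $k\geq2$ and $M=S/I_c(G)^{(k)}$.
\begin{enumerate}
\item[\textup{(a)}] We have $\depth M=n-1-\mu_k(G)$.
\item[\textup{(b)}] Let $V\subseteq[n]$ and $i\geq3$. Then $P_V\in\Supp K^{n-i}_M$ if and only if $\mu_k(G_V)\geq i-1$. In particular,
\[
\dim K^{n-i}_M=\max\{n-|V|:\mu_k(G_V)\geq i-1\}.
\]
Moreover, $P_V\in\Supp K^{n-2}_M$ if and only if $V$ is not a clique, and $K^j_M=0$ for $j>n-2$.
\end{enumerate}
\end{thm}

\begin{proof}
(b) For $U\subseteq V$, the complex $D_k(U,a)$ depends only on $G_V$. So the assertion for $i\geq3$ follows from Lemma \ref{ext} and Propositions \ref{upper} and \ref{lower}, applied to $G_V$ with $d=i-1$.

If $V$ is a clique, then all the complexes $D_k(U,a)$ with $U\subseteq V$ have complete $1$-skeleton, so $\tH_0=0$. If $U\subseteq V$ is a non-edge, then $D_k(U,0)$ consists of two points. This settles the case $i=2$. The last assertion holds because $\dim M\leq n-2$.

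(a) We have $\pd M\geq2$, and $\mu_k(G)\geq1$ by (F2). Taking $V=[n]$ in (b) gives $\pd M=\mu_k(G)+1$. The Auslander--Buchsbaum formula completes the proof.
\end{proof}

\begin{ex}
The first values of $m_s(k)$ are as follows.
\[
\begin{array}{c|rrrrrrrrr}
k&2&3&4&5&6&7&8&9&10\\ \hline
m_0&0&1&0&1&2&1&2&3&2\\
m_1&0&-1&0&1&0&1&2&1&2\\
m_2&-2&-1&0&-1&0&1&0&1&2\\
m_3&-2&-1&-2&-1&0&-1&0&1&0
\end{array}
\]
Suppose that $G$ is neither a star nor a disjoint union of edges. Then it has a frame of type (F3) or (F5). The columns $k=3$ and $k=4$ give the depths $n-\max\{3,\reg I(G^c)\}$ and $n-3$ found in \cite{FMM}. The next two columns give
\begin{align*}
\depth S/I_c(G)^{(5)}&=n-\max_Q\bigl\{3,\ \reg I(G^c),\ 1+\reg I((G_{N(Q)})^c)\bigr\},\\
\depth S/I_c(G)^{(6)}&=\min\{n-3,\ \depth S/J(G^c)^{(2)}\}.
\end{align*}
Here $Q$ runs over the edges and the non-universal vertices of $G$, and $I(\cdot)$ and $J(\cdot)$ denote edge and cover ideals. We use the conventions $\reg(0)=1$ and $\depth0=\infty$.
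\end{ex}

\begin{cor}\label{universal}
If $G$ has at least three universal vertices, then
\[
\mu_k(G)=\max_{s=0,1,2}\{s+\lambda_{m_s(k)}([n])\}\qquad\text{for all }k\geq2.
\]
If moreover $G$ is not complete, then $\depth S/I_c(G)^{(3m+4)}=\depth S/J(G^c)^{(m)}-2$ for all $m\geq1$.
\end{cor}

\begin{proof}
If $Q$ consists of universal vertices, then $J_{N(Q)}=J_{[n]}$. So the three terms are attained by frames of types (F0), (F2) and (F3). They bound all the other terms, since $m_3(k)\leq m_2(k)$. For $k=3m+4$ we have $m_0(k)=m_1(k)=m_2(k)=m$.
\end{proof}

\section{Comparison and stability of symbolic powers}\label{sec4}

Our examples are built from two families of graphs. Let $H_q$ be the path $u_1,v_1,u_2,v_2,\ldots,u_q,v_q$. For $q\geq2$, let $H_q'$ be $H_q$ with the extra edge $\{v_{q-1},v_q\}$, and let $H_1'=H_1$. The next lemma is an instance of the relation between alternating paths and cover ideals studied in \cite{BHHT,HTV}. We include its short proof.

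\begin{lemma}\label{paths}
If $(G_W)^c=H_q$, then $\lambda_m(W)\leq q$, with equality if and only if $m\geq q$. If $(G_W)^c=H_q'$, then $\lambda_m(W)\leq q$, with equality if and only if $m\geq2q-1$.
\end{lemma}

\begin{proof}
In both graphs the edges $\{u_i,v_i\}$ form the only perfect matching. By Lemma \ref{cover}, we have $\lambda_m(W)\leq q$. Equality holds if and only if, for some $b\in\NN^W$, these are exactly the edges of weight less than $m$.

For such a $b$, comparing $\{u_{i+1},v_{i+1}\}$ with $\{u_{i+1},v_i\}$ gives $b_{v_{i+1}}<b_{v_i}$. Since $b_{v_1}<m$, we get $0\leq b_{v_i}\leq m-i$, and so $m\geq q$. The extra edge of $H_q'$ forces $m\leq b_{v_{q-1}}+b_{v_q}\leq2m-2q+1$. Conversely, $b_{u_i}=i-1$ and $b_{v_i}=m-i$ work in the stated ranges.
\end{proof}

\begin{thm}\label{compare}
Let $t\geq1$.
\begin{enumerate}
\item[\textup{(a)}] Let $G$ be a graph on $n\geq3$ vertices without isolated vertices, and let $I=I_c(G)$. Suppose that $k\geq t+2$, or that $k=t+1$ and $t\in\{1,2,4\}$. Then $\Supp K^j_{S/I^{(t)}}\subseteq\Supp K^j_{S/I^{(k)}}$ for all $j$. In particular, for all $r\geq2$,
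\[
\depth S/I^{(t)}\geq\depth S/I^{(k)},\qquad S_r\text{-}\depth S/I^{(t)}\geq S_r\text{-}\depth S/I^{(k)}.
\]
\item[\textup{(b)}] If $t\notin\{1,2,4\}$, then $\depth S/I_c(G)^{(t)}<\depth S/I_c(G)^{(t+1)}$ for some graph $G$ without isolated vertices.
\end{enumerate}
\end{thm}

\begin{proof}
(a) For $t=1$, the assertion follows from Lemma \ref{ext} and the equality $D_1(U,a)=D_k(U,ka)$. For $t\geq2$, by Theorem \ref{main}(b) it suffices to show that $\mu_t\leq\mu_k$ for every graph.

If $t\in\{2,4\}$, then $m_s(t)\leq0$ for all $s$. So each frame contributes only $\rho$ to $\mu_t$, and it contributes at least $\rho$ to $\mu_k$. If $k\geq t+2$, then
\[
m_s(k)-m_s(t)\geq(k-t)-2\lceil(k-t)/3\rceil\geq0,
\]
and Lemma \ref{cover}(c) applies.

(b) Write $t=3q+2j$ with $q\geq1$ and $j\in\{0,1,2\}$. Then $m_j(t)=q$, and $m_s(t+1)\leq q-1$ for all $s\geq j$. Let $G^c$ be the disjoint union of three copies of $H_q$ and a set $Q$ of isolated vertices, where $|Q|=0,2,3$ for $j=0,1,2$, respectively. As $G^c$ is disconnected, $G$ has no isolated vertices.

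Each complex $X_m(W,b)$ is the join of its restrictions to the components of $G^c$. By the K\"unneth formula and Lemma \ref{paths}, we have $\lambda_m(N(Q))=\lambda_m([n])=3q$ for $m\geq q$, and $\lambda_m([n])\leq3q-3$ for $m<q$.

The frame $(Q,j,j)$ gives $\mu_t(G)\geq3q+j$. At the exponent $t+1$, a frame with $s\geq j$ contributes at most $2+(3q-3)$. A frame with $s<j$ has $\rho=s$, so it contributes at most $3q+j-1$. Hence $\mu_{t+1}(G)<\mu_t(G)$.
\end{proof}

We next determine the eventual value of $\mu_k$. Since $m_s(k)\geq(k-2s-4)/3$, we have
\begin{equation}\label{growth}
m_s(k)\geq m\qquad\text{whenever}\qquad k\geq3m+2s+2.
\end{equation}

\begin{prop}\label{stable}
Let $G$ be any graph on $n\geq3$ vertices. Then $1\leq\mu_k(G)\leq\ell(G)\leq(n+1)/2$ for all $k\geq2$, and $\mu_k(G)=\ell(G)$ for all $k\geq3n-6$.
\end{prop}

\begin{proof}
Put $\ell=\ell(G)$. The graph has a frame of type (F1) or (F2), so $\mu_k(G)\geq1$. It has a non-edge or a triangle, so $\ell\geq1$. The bound $2\ell\leq n+1$ follows from $2\nu(W)\leq|W|$.

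We show that $\rho+\nu(N(Q))\leq\ell$ for every frame, which gives $\mu_k(G)\leq\ell$ by Lemma \ref{cover}(c). This is clear for (F0) and (F3). For the other types, fix a longest ordered matching in $N(Q)$, and let $y$ and $z$ be as in the proof of Proposition \ref{lower}. For (F1) we may put $\{v,y\}$ in front of it, and for (F4) and (F5) we may put $\{v,y\},\{w,z\}$ in front of it. For (F2), there is nothing to prove if the matching is empty. Otherwise, let $\{u_1,v_1\}$ be its first pair. The remaining pairs lie in $N(T)$ for the triangle $T=Q\cup\{u_1\}$, so $1+\nu(N(Q))\leq2+\nu(N(T))$.

Now let $k\geq3n-6\geq3$. We may assume that $\ell\geq2$.

{\bf Case 1.} Suppose that $\ell=2+\nu(N(T))$ for a triangle $T$. Then $k\geq6\ell-9$, because $2\ell\leq n+1$. By \eqref{growth}, $m_2(k)\geq2(\ell-2)-1$. So the frame $(T,2,2)$ contributes $\ell$, by Lemma \ref{cover}(c).

{\bf Case 2.} Suppose that $\ell=\nu([n])$. Then $k\geq6\ell-7$, because $2\ell\leq n$. Let $\{v,y\}$ and $\{w,z\}$ be the first two pairs of a longest ordered matching. Then $Q=\{v,w\}$ gives a frame of type (F5), and $\nu(N(Q))=\ell-2$. By \eqref{growth}, $m_3(k)\geq2(\ell-2)-1$, so this frame contributes $\ell$.
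\end{proof}

\begin{thm}\label{limit}
Let $G$ be a graph on $n\geq3$ vertices without isolated vertices. Then
\[
\depth S/I_c(G)^{(k)}=n-1-\ell(G)\qquad\text{for all }k\geq3n-6.
\]
For every odd $n\geq5$, there is such a graph for which the equality fails at $k=3n-7$.
\end{thm}

\begin{proof}
The formula follows from Theorem \ref{main} and Proposition \ref{stable}. Let $n=2q+3$ with $q\geq1$, and let $G^c$ be the union of $H_q'$ and three isolated vertices. By Corollary \ref{universal} and Lemma \ref{paths}, we have $\mu_k(G)\leq q+2$, with equality if and only if $m_2(k)\geq2q-1$. This holds for all large $k$. It fails for $k=3n-7=6q+2$, where $m_2(k)=2q-2$.
\end{proof}

By \cite[Theorem 2.4]{HKTT}, the limit of the symbolic depth function is $n$ minus the symbolic analytic spread. So the symbolic analytic spread of $I_c(G)$ is $\ell(G)+1$.

\section{The $S_r$-depth of $I_c(G)^{(k)}$}\label{sec5}

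Theorem \ref{main}(b) determines the Serre depth for every $r$.

\begin{thm}\label{serre}
Let $G$ be a graph on $[n]$ without isolated vertices, where $n\geq3$, and let $k,r\geq2$. Then
\[
S_r\text{-}\depth S/I_c(G)^{(k)}=n-1-\max\{\mu_k(G_V):3\leq|V|\leq\mu_k(G_V)+r\}.
\]
Every set $V$ occurring on the right has at most $2r+1$ elements. The $S_r$-depth is at least $n-r-2$, and it is constant for $k\geq6r-3$. The last two bounds are sharp for every $r\geq2$.
\end{thm}

\begin{proof}
Put $M=S/I_c(G)^{(k)}$, and let $\mu$ be the maximum in the statement. Every $3$-element set $V$ takes part in it, so $\mu\geq1$. By definition, $n-S_r\text{-}\depth M$ is the largest $i$ such that
\begin{equation}\label{cond}
P_V\in\Supp K^{n-i}_M\quad\text{for some $V$ with }|V|\leq i+r-1.
\end{equation}

Suppose that \eqref{cond} holds with $i\geq3$. Then $\mu_k(G_V)\geq i-1\geq2$ by Theorem \ref{main}(b), so $3\leq|V|\leq\mu_k(G_V)+r$. Hence $i\leq\mu+1$.

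Conversely, if $\mu\geq2$, then a set $V$ attaining $\mu$ shows that \eqref{cond} holds for $i=\mu+1$. If $\mu=1$, then $G$ has no triangle, since a triangle $V$ has $\mu_k(G_V)=2$. So $G$ has a non-edge, and \eqref{cond} holds for $i=2$. This proves the formula.

By Proposition \ref{stable}, $2\mu_k(G_V)\leq|V|+1$. Together with $|V|\leq\mu_k(G_V)+r$, this gives $|V|\leq2r+1$ and $\mu_k(G_V)\leq r+1$. For $3\leq|V|\leq2r+1$, the same proposition shows that $\mu_k(G_V)$ is constant for $k\geq3(2r+1)-6=6r-3$.

Finally, take the graph in the proof of Theorem \ref{limit} with $q=r-1$, so that $n=2r+1$. For $k\geq6r-3$ we have $\mu_k(G)=r+1$, and $V=[n]$ shows that the $S_r$-depth is $n-r-2$. For $k=6r-4$ we have $S_r\text{-}\depth M\geq\depth M>n-r-2$.
\end{proof}

For $r=2$, the graph in the last paragraph is $K_5-e$, and the inequality $m_2(k)\geq1$ holds exactly when $k=7$ or $k\geq9$. This explains the exceptional exponents in \cite[Theorem 5.6]{FMM}.

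\section{Arbitrary squarefree monomial ideals}\label{sec6}

Let $I$ be a squarefree monomial ideal of big height $p$. By \cite[Corollary 4.9]{FMM}, we have $\depth S/I^{(t)}\geq\depth S/I^{(k)}$ for all $k\geq(p-1)(t-1)+1$. We show that the inequality can fail for the preceding value of $k$. The argument with the Taylor complex below follows Katzman's argument for graphs \cite{Ka}.

\begin{thm}\label{general}
Let $p\geq3$ and $c\geq0$. Put $t=\sum_{i=0}^{2c+1}(p-1)^i$ and $k=(p-1)(t-1)$. Then there is an unmixed squarefree monomial ideal $I$ of height $p$ with $\depth S/I^{(t)}<\depth S/I^{(k)}$.
\end{thm}

\begin{proof}
Put $h=p-1$, $g=2p(c+1)$ and $n=pg$. Divide $[n]$ into layers $0,\ldots,c$, and divide each layer into $2p$ \emph{blocks} of size $p$. In each block, call one vertex \emph{low} and the other $h$ vertices \emph{high}. Let $\mathcal C$ consist of the following $p$-element sets:
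\begin{enumerate}
\item the $g$ blocks;
\item all sets of $p$ high vertices of layer $0$;
\item for $0\leq i<c$, all sets of $h$ low vertices of layer $i$ and one high vertex of layer $i+1$.
\end{enumerate}
Let $I=\bigcap_{C\in\mathcal C}P_C$. The blocks form the only partition of $[n]$ into members of $\mathcal C$. Indeed, a low vertex of the top layer lies in no member other than its block, so the blocks of the top layer must be used. We remove that layer and repeat the argument.

We claim that, for every $m\geq1$, we have $\pd S/I^{(m)}\leq hg+1$, with equality if and only if
\begin{equation}\label{system}
\{C\in\mathcal C:a(C)<m\}\text{ is the set of blocks, for some }a\in\NN^n.
\end{equation}
If \eqref{system} holds, then $\Gamma([n],a)$ is a join of $g$ spheres of dimension $p-2$. This is a sphere of dimension $hg-1$, so Lemma \ref{ext} gives $\pd S/I^{(m)}\geq hg+1$.

Conversely, suppose that $\tH_{i-2}(\Gamma(U,a))\neq0$ with $i\geq hg+1$. By Hochster's formula, the Stanley--Reisner ring of $\Gamma(U,a)$ has a nonzero Betti number in homological degree $|U|-i+1$ and multidegree $U$. By the Taylor resolution, $U$ is a union of $|U|-i+1$ members of $\mathcal C$ of weight less than $m$. Hence $i-1\leq h|U|/p\leq hg$. This forces $i=hg+1$ and $U=[n]$, and the $g$ members are the blocks.

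Thus the set of blocks is the only basis element of the Taylor complex in homological degree $g$ and multidegree $[n]$. If another member $C$ had weight less than $m$, then, after tensoring with $K$, this basis element would be up to sign the boundary of the one obtained by adding $C$. The Betti number would then be zero. So \eqref{system} holds, and the claim is proved.

It remains to show that \eqref{system} holds for $m=t$ and fails for $m=k$. Put $q_{-1}=0$ and $q_i=1+h^2q_{i-1}$ for $i\geq0$. Then $t=pq_c$ and $h^{2c+2}=(h-1)t+1$.

For $m=t$, give the high vertices of layer $i$ the weight $q_c+hq_{i-1}$, and the low vertices of layer $i$ the weight $q_c-q_i\geq0$. Every block has weight $t-1$, and every other member of $\mathcal C$ has weight $t$. So \eqref{system} holds.

Suppose that some $a$ satisfies \eqref{system} for $m=k$. We show by induction that each layer $i$ contains $h$ low vertices of weight at most
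\[
\theta_i=\frac{k-h^{2i+2}}{p}-q_i.
\]
Since $p$ divides $t$, we have $k\equiv1\pmod p$, and so $\lceil k/p\rceil=(k+h)/p$. By (2), fewer than $p$ high vertices of layer $0$ have weight less than $(k+h)/p$. Hence at least $h$ blocks of layer $0$ contain no such high vertex. Their low vertices have weight at most $k-1-h(k+h)/p=\theta_0$.

If the assertion holds for some $i<c$, then by (3) every high vertex of layer $i+1$ has weight at least $k-h\theta_i$. So every low vertex of that layer has weight at most $k-1-h(k-h\theta_i)=\theta_{i+1}$. This completes the induction. But
\[
p\,\theta_c=k-h^{2c+2}-t=k-ht-1<0,
\]
a contradiction. Therefore $\pd S/I^{(k)}<hg+1=\pd S/I^{(t)}$.
\end{proof}

\end{document}
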